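\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\FU}{\mathrm{FU}}
\newcommand{\om}{\omega}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\hh}{\mathfrak h}
\newcommand{\pp}{\mathfrak p}
\newcommand{\rr}{\mathfrak r}
\newcommand{\sss}{\mathfrak s}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Sep}{\mathbb A}
\newcommand{\U}{\mathcal U}
\newcommand{\nonM}{\operatorname{non}(\mathcal M)}
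\newcommand{\covM}{\operatorname{cov}(\mathcal M)}
\newcommand{\addN}{\operatorname{add}(\mathcal N)}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\W}{\textup{(W)}}

\title[Weak $\lambda$-sets beyond $\mathfrak p=\mathfrak c$]
{Weak $\lambda$-Sets That Are Not $\lambda$-Sets\\
beyond $\mathfrak p=\mathfrak c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Osipov and Lipin derived from $\pp=\cc$ the existence of a weak
$\lambda$-set that is not a $\lambda$-set. We prove this under a
strictly weaker hypothesis. We also show that such a set can exist
with $\bb=\sss$ and arbitrary regular values of $\bb\le\dd$. On the
other hand, there is no such set if $\dd<\rr$, in the Mathias model,
in the Miller model, or in a model of $\hh=\addN=\cc$. Thus no larger
standard cardinal characteristic can replace $\pp$ in the hypothesis
$\pp=\cc$. When $\cc=\aleph_2$, the existence of such a set is
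compatible with given values of $\bb,\sss,\rr,\dd$ exactly when
$\bb\le\sss$ and $\rr\le\dd$.
\end{abstract}
\maketitle

\section{Introduction and background}

A separable metrizable space is a \emph{$\lambda$-set} if all its
countable subsets are $G_\delta$. It is a \emph{weak $\lambda$-set}
if, given two disjoint countable subsets, some set that is both
$F_\sigma$ and $G_\delta$ contains the first and misses the second.
The weak notion is due to de Oliveira Rodrigues, dos Santos Ronchim,
and Szeptycki, who asked whether the following statement is
consistent \cite[Question~4.6]{RRS}:
\[
\W\qquad\text{there is a weak $\lambda$-set that is not a $\lambda$-set.}
\]

Osipov and Lipin \cite{OL} proved \W{} from $\pp=\cc$. Corral Rojas,
de Oliveira Rodrigues, and dos Santos Ronchim \cite{CRR} obtained the
same theorem independently. They also showed that \W{} holds if
$\bb<\sss$, fails if $\sss<\bb$, and fails in the Cohen model. So ZFC
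does not decide \W{}, and the case left to understand is $\bb=\sss$.
In that case $\pp=\cc$ was, to our knowledge, the only known
sufficient condition.

Our first theorem weakens this condition. The terminology is recalled
in Section~\ref{sec:ultra}.

\begin{theorem}\label{thm:ultra}
Suppose that some stable ordered-union ultrafilter has a base of size
$\kappa$, and that every family of fewer than $\kappa$ of its members
has an infinite pseudointersection. Then $2^\om$ contains a weak
$\lambda$-set of size $\kappa$ that is not a $\lambda$-set. In
particular, \W{} holds if there is a stable ordered-union ultrafilter
of character $\pp$.
\end{theorem}

Such an ultrafilter exists under $\pp=\cc$. One also exists after any
number of Sacks reals are added side by side to a model of CH
\cite{Zheng}, and there $\pp=\aleph_1$ while $\cc$ can be arbitrarily
large.

Like $\pp=\cc$, the hypothesis of Theorem~\ref{thm:ultra} implies
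$\bb=\dd$. The second theorem removes this restriction, by a method
that does not use Hindman's theorem.

\begin{theorem}\label{thm:matrix}
Let $\kappa$ and $\mu$ be uncountable regular cardinals and let
$\theta=\theta^{\aleph_0}\ge\kappa,\mu$. There is a ccc extension in
which $\cc=\theta$, the space $2^\om$ contains a weak $\lambda$-set
of size $\kappa$ that is not a $\lambda$-set, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item If $\kappa\le\mu$, then $\bb=\sss=\nonM=\kappa$ and
      $\covM=\rr=\dd=\mu$.
\item If $\kappa>\mu$, then $\bb=\sss=\rr=\mu$ and $\dd=\kappa$.
\end{enumerate}
\end{theorem}

For $\kappa=\aleph_1$ and $\mu=\theta=\aleph_2$, the cardinals
$\sss$, $\rr$ and all those in Cicho\'n's diagram take the same values
as in the Cohen model, where \W{} fails.

In view of \cite{CRR}, the natural guess for the optimal form of the
theorem of Osipov and Lipin is that $\bb=\sss=\cc$ suffices. The third
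theorem refutes this, and shows that the other standard
characteristics do not help.

\begin{theorem}\label{thm:negative}
Every weak $\lambda$-set is a $\lambda$-set in each of the following
situations:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item if $\dd<\rr$, for example in the random and Silver models;
\item in the Mathias model, and in a model of
      $\hh=\addN=\cc=\aleph_2$;
\item in the Miller model.
\end{enumerate}
\end{theorem}

In the second model of (ii), the cardinals $\mathfrak a$,
$\mathfrak e$, $\mathfrak g$, $\hh$, $\mathfrak i$, $\rr$, $\sss$,
$\mathfrak u$ and all those in Cicho\'n's diagram equal $\cc$. In this
sense $\pp=\cc$ is the optimal hypothesis of its form.
Section~\ref{sec:role} combines the three theorems into a
classification for $\cc=\aleph_2$. One question remains open there:
whether $\rr=\dd=\aleph_1$ implies \W{}.

\section{Notation and two necessary conditions}

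We follow \cite{Blass} for cardinal characteristics and the standard
models, and \cite{BJ} for forcing. We view $2^\om$ as
$\mathcal P(\om)$, write $\Fin$ for the set of finite subsets of
$\om$, and write $[\sigma]$ for the basic clopen set given by
$\sigma\in2^{<\om}$. The increasing enumeration of $x\in[\om]^\om$ is
$e_x$. A set $S\subseteq[\om]^\om$ is \emph{bounded} if
$\{e_x:x\in S\}$ is $\le^*$-bounded.

We use two classical facts \cite[Lemmas~2.2 and~2.3]{OL}. Subsets of
$2^\om$ of size less than $\bb$ are $\lambda$-sets. A set $S$ is
bounded if and only if $\Fin$ is $G_\delta$ in $\Fin\cup S$, that is,
if and only if countably many compact subsets of $[\om]^\om$
cover~$S$.

Let $x\in[\om]^\om$ and $f\in\om^\om$. An \emph{$f$-gap} of $x$ is a
point $n\in x$ with $x\cap(n,f(n)]=\varnothing$. A set $S$ is bounded
if and only if, for some $f$, each of its members has only finitely
many $f$-gaps. Indeed, if an increasing $g$ bounds $S$, take
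$f(n)=g(n+1)$. Conversely, the sets that contain $j$ and have no
$f$-gap $n\ge j$ form a compact subset of $[\om]^\om$.

A \emph{coloring} is a function $c:\Fin\to2$, and colorings are added
modulo $2$. A closed set $L\subseteq2^\om$ is \emph{$c$-homogeneous}
if $c$ takes at most one value on $L\cap\Fin$. Put
\begin{align*}
\Gamma(x,f)&=\{x\cap[0,n]:n\text{ is an $f$-gap of }x\},\\
K(c,f)&=\{x\in[\om]^\om:c\text{ is constant on a cofinite subset of }
\Gamma(x,f)\}.
\end{align*}
The sets $K(c,f)$ are Borel, and
\begin{equation}\label{eq:K}
K(c,f)\subseteq K(c,g)\ \text{ if }f\le^*g,\qquad
K(c,f)\cap K(c',f)\subseteq K(c+c',f).
\end{equation}

\begin{lemma}[A sufficient condition]\label{lem:criterion}
Let $S\subseteq[\om]^\om$ be unbounded and put $X=\Fin\cup S$. Assume
that
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item every countable subset of $S$ is $G_\delta$ in $X$;
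\item for every coloring $c$, countably many $c$-homogeneous closed
      sets cover $S$.
\end{enumerate}
Then $X$ is a weak $\lambda$-set that is not a $\lambda$-set.
\end{lemma}
\begin{proof}
Since $S$ is unbounded, $\Fin$ is not $G_\delta$ in $X$. Let
$A_0,A_1\subseteq X$ be disjoint and countable, and let $c$ take the
value $i$ on $A_i\cap\Fin$. By (b), after adding singletons, we have
$c$-homogeneous closed sets $L_k$ covering $X$. The sets
$X\cap L_k\setminus\bigcup_{j<k}L_j$ form a partition of $X$ into
relative $F_\sigma$ sets. Let $H$ be the union of those that meet
$c^{-1}(0)$. Then $H$ is $\Delta^0_2$ in $X$ and
$H\cap\Fin=c^{-1}(0)$. By (a), both sets $A_i\cap S$ are $\Delta^0_2$
in $X$. Hence $(H\setminus(A_1\cap S))\cup(A_0\cap S)$ is the required
separator.
\end{proof}

\begin{lemma}[Normal form]\label{lem:normal}
If \W{} holds, there is an unbounded $S\subseteq[\om]^\om$ such that
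for every coloring $c$ there is $f$ with $S\subseteq K(c,f)$.
\end{lemma}
\begin{proof}
Let $X$ be a weak $\lambda$-set and let $Q\subseteq X$ be countable
and not $G_\delta$. Subspaces of $X$ are weak $\lambda$-sets. Take a
countable base of balls whose boundaries miss $Q$, and remove these
boundaries. What remains is a zero-dimensional $G_\delta$ subspace
containing $Q$, so we may assume $X\subseteq2^\om$.

Split $Q$ into its scattered part $Q_1$ and its perfect kernel $Q_2$.
Scattered sets are $G_\delta$, so $Q_2$ is not $G_\delta$ in
$(X\setminus Q_1)\cap\overline{Q_2}$. The Cantor set is countable
dense homogeneous, so some homeomorphism of $\overline{Q_2}$ onto
$2^\om$ sends $Q_2$ onto $\Fin$. We may therefore assume
$X=\Fin\cup S$ with $S$ unbounded.

Let $c$ be a coloring. A separator of $c^{-1}(0)$ and $c^{-1}(1)$
yields $c$-homogeneous closed sets $L_k$ that cover $X$. Choose
$f(n)\ge n$ so large that, whenever $k\le n$, $t\subseteq[0,n]$ and
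$t\notin L_k$, no $z\in L_k$ satisfies $z\cap[0,f(n)]=t$. If
$x\in L_k$ and $n\ge k$ is an $f$-gap of $x$, then
$x\cap[0,n]\in L_k$. Thus $S\subseteq K(c,f)$.
\end{proof}

The first inequality below is from \cite{CRR}. The second is
Theorem~\ref{thm:negative}(i).

\begin{proposition}\label{prop:necessary}
If \W{} holds, then $\bb\le\sss$ and $\rr\le\dd$.
\end{proposition}
\begin{proof}
Take $S$ from Lemma~\ref{lem:normal}, and for each $c$ choose $f_c$
with $S\subseteq K(c,f_c)$. For each $g$ choose $x_g\in S$ with
$\Gamma(x_g,g)$ infinite. If $f_c\le^*g$, then $c$ does not split
$\Gamma(x_g,g)$. Hence no family of fewer than $\bb$ colorings is a
splitting family on $\Fin$. For the same reason, as $g$ ranges over a
dominating family, the sets $\Gamma(x_g,g)$ form a reaping family.
\end{proof}

\section{Ordered-union ultrafilters}\label{sec:ultra}

A \emph{block sequence} $B=(b_j)_{j<\om}$ consists of nonempty finite
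sets with $\max b_j<\min b_{j+1}$. Let $\FU(B)$ be the set of nonempty
finite unions of its blocks, and write $C\preceq^*B$ if almost all
blocks of $C$ lie in $\FU(B)$. As in \cite{OL}, let $D(B)$ be the
$F_\sigma$ set of all finite modifications of unions of blocks of $B$.
It contains $\Fin$.

An ultrafilter $\U$ on $\Fin\setminus\{\varnothing\}$ is
\emph{ordered-union} if it has a base of sets of the form $\FU(B)$. It
is \emph{stable} if for any countably many $\FU(B^n)\in\U$ there is
$\FU(B)\in\U$ with $B\preceq^*B^n$ for all $n$ \cite{Blass87}. Under
$\pp=\cc$, Hindman's theorem and \cite[Lemma~5.1]{OL} give a
$\preceq^*$-decreasing chain of length $\cc$ that generates such an
ultrafilter. So Theorem~\ref{thm:ultra} contains the main theorem of
\cite{OL}. The sets $L_{t,j}$ in the proof are taken from
\cite[Lemma~4.1]{OL}.

\begin{proof}[Proof of Theorem~\ref{thm:ultra}]
Let $\{\FU(B_\xi):\xi<\kappa\}$ be a base of the ultrafilter $\U$. A
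set that meets every $\FU(B)$ belongs to $\U$. So for all $n$ and $g$,
the ultrafilter contains $\{u:\min u>n\}$ and
\[
N_g=\{u:\text{some }k\in u\setminus\{\max u\}\text{ satisfies }
u\cap(k,g(k)]=\varnothing\}.
\]
In particular $\U$ is nonprincipal and $\kappa$ is uncountable. By the
hypothesis, for any fewer than $\kappa$ members of $\U$ there is a
block sequence whose blocks eventually lie in each of them.

We first show that $\kappa=\bb=\dd$. Given fewer than $\kappa$
increasing functions $g$, take such a block sequence $(u_j)$ for the
sets $N_g$. Then $j\mapsto\max u_j$ dominates every $g$. Hence
$\kappa\le\bb$.

Suppose that $\kappa<\dd$. Let $h_\xi(n)$ be the maximum of the second
block of $B_\xi$ contained in $[n,\infty)$. Take an increasing $g$
dominated by no $h_\xi$, and choose $0=i_0<i_1<\cdots$ with
$i_{k+1}>g(i_k)$. Each interval $[n,g(n)]$ meets at most two of the
intervals $[i_k,i_{k+1})$. So every $B_\xi$ has infinitely many blocks
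that lie inside a single $[i_k,i_{k+1})$. Color $u$ by the parity of
the number of these intervals that it meets. No $\FU(B_\xi)$ is
monochromatic, which is impossible. Hence $\dd\le\kappa$.

Let $\{g_\alpha:\alpha<\kappa\}$ be dominating. For each
$\alpha<\kappa$ choose $C_\alpha$ with $C_\alpha\preceq^*B_\xi$ for
all $\xi\le\alpha$. After passing to a subsequence, the union
$x_\alpha$ of its blocks has infinitely many $g_\alpha$-gaps. Then
$S=\{x_\alpha:\alpha<\kappa\}$ is unbounded, so it has size $\kappa$.
Put $X=\Fin\cup S$. By construction,
\begin{equation}\label{eq:tail}
|X\setminus D(B)|<\bb\qquad\text{whenever }\FU(B)\in\U.
\end{equation}
It remains to check (a) and (b) of Lemma~\ref{lem:criterion}.

Let $A\subseteq S$ be countable. Choose $g$ such that each member of
$A$ has only finitely many $g$-gaps, and choose $\FU(B)\in\U$
contained in $N_g$. Every infinite member of $D(B)$ has infinitely
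many $g$-gaps, so $A\subseteq X\setminus D(B)$. This set is $G_\delta$
in $X$, and it is a $\lambda$-set by \eqref{eq:tail}. This proves (a).

Let $c$ be a coloring. For $t\in\Fin$ choose $\FU(B^t)\in\U$ on which
$u\mapsto c(t\cup u)$ is constant. By stability there is $B=(b_j)$
with $\FU(B)\in\U$ and $B\preceq^*B^t$ for all $t$. Choose $f$ so that
$f(n)\ge\max b_j$ whenever $n\in b_j$, and so that $b_j\in\FU(B^t)$
whenever $t\subseteq[0,n]$ and $\min b_j>f(n)$. For
$t\ne\varnothing$ and $\min b_j>f(\max t)$, the compact set
\[
L_{t,j}=\Bigl\{t\cup b_j\cup\bigcup_{i\in I}b_i:
I\subseteq\{j+1,j+2,\dots\}\Bigr\}
\]
is $c$-homogeneous. If $x\in D(B)$ has infinitely many $f$-gaps, then
its sufficiently late $f$-gaps are maxima of blocks, so $x$ lies in
some $L_{t,j}$. By \eqref{eq:tail}, the remaining points of $S$ form a
bounded set. They are covered by countably many compact sets that miss
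$\Fin$. This proves (b).
\end{proof}

\section{The separation lemma}

Let $M$ be a transitive model and let $D\subseteq\Fin$ belong to $M$.
Call $x\in[\om]^\om$ \emph{$D$-generic over $M$} if $x$ lies in every
open set coded in $M$ that contains $D$. Thus $x$ is $\Fin$-generic
over $M$ exactly when no function in $M$ dominates $e_x$. In that
case, for each $D\in M$, the point $x$ is $D$-generic or
$(\Fin\setminus D)$-generic: otherwise the union of the two witnessing
open sets would contain $\Fin$ and omit $x$.

Let $A,Y\subseteq2^\om$ be disjoint, with $A$ countable. The poset
$\Sep(Y,A)$ consists of pairs $(s,E)$, where $s$ is a finite partial
function from $A$ to $\om$ and $E\subseteq Y$ is finite. Put
$(t,F)\le(s,E)$ if $s\subseteq t$, $E\subseteq F$, and $E$ misses the
clopen set
\[
R(s,t)=\bigcup\{[a\res t(a)]:
a\in\operatorname{dom}t\setminus\operatorname{dom}s\}.
\]
This is a version of the $\sigma$-centered poset commonly used to make
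a set relatively $G_\delta$. Fleissner and Miller \cite{FM} iterated
such posets to obtain a concentrated $Q$-set.

The generic function $\varphi:A\to\om$ is such that each $y\in Y$ lies
in only finitely many of the sets $[a\res\varphi(a)]$. Therefore
$\bigcap_n\bigcup_{a\in A}[a\res\max\{\varphi(a),n\}]$ is a $G_\delta$
set that contains $A$ and misses $Y$. If $Y\subseteq Y'$, the
inclusion $\Sep(Y,A)\subseteq\Sep(Y',A)$ preserves order and
incompatibility.

\begin{lemma}[Adding one point]\label{lem:sep}
Let $M\subseteq N$ be transitive models with $\Sep(Y,A)$, $Y$ and $A$
in $M$. Put $D=\Fin\setminus A$ and assume $D\subseteq Y$. Let
$x\in N$ be $D$-generic over $M$, and put $Y'=Y\cup\{x\}$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item Every maximal antichain of $\Sep(Y,A)$ that lies in $M$ is
      maximal in $\Sep(Y',A)$.
\item If $G$ is $\Sep(Y',A)$-generic over $N$, then $x$ is
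      $D$-generic, and hence $\Fin$-generic, over
      $M[G\cap\Sep(Y,A)]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T\in M$ be a set of pairs $(r,\sigma)$ with $r\in\Sep(Y,A)$ and
$\sigma\in2^{<\om}$. Assume that for each $z\in D$ there are densely
many $r$ such that $(r,\sigma)\in T$ for some $\sigma$ with
$z\in[\sigma]$. We claim that every condition $p=(s,E\cup\{x\})$, with
$E\subseteq Y$, is compatible with some $r$ such that
$(r,\sigma)\in T$ and $x\in[\sigma]$. Consider
\[
U=\bigcup\bigl\{[\sigma]\setminus R(s,t):
((t,F),\sigma)\in T,\ (t,F)\le(s,E)\bigr\}.
\]
This is an open set coded in $M$. For $z\in D$, the pair
$(s,E\cup\{z\})$ is a condition of $\Sep(Y,A)$, and extending it shows
that $z\in U$. Hence $x\in U$. If $((t,F),\sigma)$ witnesses this,
then $(t,F\cup\{x\})$ extends both $p$ and $(t,F)$. The claim follows.

For (i), let $T$ consist of the pairs $(r,\varnothing)$ with $r$ below
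a member of the antichain. For (ii), let $\dot O\in M$ name an open
set containing $D$, and let $T$ consist of the pairs $(r,\sigma)$ such
that $r$ forces $[\sigma]\subseteq\dot O$. By the claim, densely many
conditions force $x\in\dot O$.
\end{proof}

\section{Construction and proof of Theorem~\ref{thm:matrix}}

We use a matrix iteration in the sense of Blass and Shelah \cite{BS};
see also \cite{BF} and \cite[Section~3]{Mejia}. For each
$\alpha\le\kappa$, row $\alpha$ is a finite support iteration of ccc
posets $\langle\PP_{\alpha,\gamma},\dot\QQ_{\alpha,\gamma}\rangle$ of
length $\rho=\theta\cdot\mu$ (ordinal product). It starts with the
poset $\PP_{\alpha,0}$ that adds Cohen reals $x_\beta\subseteq\om$ for
$\beta<\alpha$. Write $V_{\alpha,\gamma}$ for the extension by
$\PP_{\alpha,\gamma}$. The iterands will consist of reals and satisfy
the following coherence condition.
\begin{enumerate}[label=\textup{(C)},leftmargin=2.4em]
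\item If $\alpha<\beta\le\kappa$, then $\QQ_{\alpha,\gamma}$ is a
suborder of $\QQ_{\beta,\gamma}$, and its maximal antichains in
$V_{\alpha,\gamma}$ are maximal in $\QQ_{\beta,\gamma}$. If
$\operatorname{cf}\beta>\om$, then
$\QQ_{\beta,\gamma}=\bigcup_{\alpha<\beta}\QQ_{\alpha,\gamma}$.
\end{enumerate}
Under (C), the poset $\PP_{\alpha,\gamma}$ is a complete suborder of
$\PP_{\beta,\gamma}$. Moreover, if $\operatorname{cf}\beta>\om$, then
every real of $V_{\beta,\gamma}$ lies in $V_{\alpha,\gamma}$ for some
$\alpha<\beta$ \cite[Lemmas~10, 13 and~15]{BF}. We shall also maintain
the following invariant.
\begin{enumerate}[label=\textup{(I)},leftmargin=2.4em]
\item Each $x_\alpha$ is $\Fin$-generic over $V_{\alpha,\gamma}$. If
$\kappa\le\mu$ and $\alpha$ is even, then $x_\alpha$ is Cohen over
$V_{\alpha,\gamma}$.
\end{enumerate}

Each part of (I) says that $x_\alpha$ lies in all open sets of a
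certain kind that are coded in row $\alpha$. Such a statement survives
a step at which rows $\alpha$ and $\alpha+1$ use the same poset from
$V_{\alpha,\gamma}$. Indeed, given a condition and a name $\dot O$ for
an open set of that kind, consider the union of the basic sets that
some extension of the condition forces into $\dot O$. It is an open
set of the same kind in $V_{\alpha,\gamma}$, so it contains
$x_\alpha$. The statement also survives at a limit column $\delta$. A
condition of $\PP_{\alpha+1,\delta}$ lies in some
$\PP_{\alpha+1,\gamma}$ with $\gamma<\delta$, and the same argument
applies to the quotient $\PP_{\alpha,\delta}/\PP_{\alpha,\gamma}$. For
unbounded reals these facts are \cite[Lemmas~11 and~12]{BF}.

We need one more result \cite{BS}; see also \cite[Sections~4
and~5]{BF}. Suppose that (C) holds below $\gamma$ and that each
$x_\alpha$ is $\Fin$-generic over $V_{\alpha,\gamma}$. Then there are
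nonprincipal ultrafilters $\U_\alpha\in V_{\alpha,\gamma}$, increasing
with $\alpha\le\kappa$, whose Mathias forcings satisfy (C) and keep
each $x_\alpha$ $\Fin$-generic over $V_{\alpha,\gamma+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Put $S_\alpha=\{x_\beta:\beta<\alpha,\ \beta\text{ odd}\}$,
$S=S_\kappa$, and $X=\Fin\cup S$. Each column $\gamma$ has one of
three types.

\emph{A Hechler step.} We are given $\eta<\kappa$. The iterand is
trivial in rows $\alpha\le\eta$. In rows $\alpha>\eta$ it is the
Hechler poset of $V_{\eta,\gamma}$.

\emph{A Mathias step,} used only if $\kappa>\mu$. The iterands are the
Mathias forcings for the ultrafilters $\U_\alpha$ above.

\emph{A separation step.} We are given $\eta<\kappa$ and a countable
set $A\in V_{\eta,\gamma}$ with $A\subseteq\Fin$ or
$A\subseteq S_\eta$. Put $D=\Fin\setminus A$. The iterand is trivial
in rows $\alpha\le\eta$. In rows $\alpha>\eta$ it is
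$\Sep(Y_\alpha,A)$, where
\[
Y_\alpha=D\cup(S_{\eta+1}\setminus A)\cup
\{x_\beta\in S_\alpha:\beta>\eta\text{ and $x_\beta$ is $D$-generic over }
V_{\beta,\gamma}\}.
\]
Note that $Y_\alpha\in V_{\alpha,\gamma}$.

The first two types satisfy (C) and preserve (I) by the preceding
remarks. Consider a separation step. For $\alpha\le\eta$, row $\alpha$
does not change. For $\alpha>\eta$, either $Y_{\alpha+1}=Y_\alpha$, or
$\alpha$ is odd and Lemma~\ref{lem:sep} applies with
$M=V_{\alpha,\gamma}$, $N=V_{\alpha+1,\gamma}$ and $x=x_\alpha$. In
both cases (I) is preserved, and the maximal antichains of row
$\alpha$ remain maximal in row $\alpha+1$. At limit rows above $\eta$,
the poset is the union of the earlier ones. So (C) follows by
induction on $\beta$.

Divide the columns into $\mu$ consecutive blocks of length $\theta$.
In block $\xi$, take a Hechler step for each $\eta<\kappa$. Take also
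a separation step for each $\eta<\kappa$ and each nice name for an
eligible set $A\in V_{\eta,\theta\cdot\xi}$. If $\kappa>\mu$, take a
Mathias step as well. This is possible because
$\theta^{\aleph_0}=\theta$. In the final model $V_{\kappa,\rho}$ we
have $\cc=\theta$, and every real lies in some
$V_{\eta,\theta\cdot\xi}$. So each countable subset of $\Fin$ or of
$S$ is treated in cofinally many columns. By (I), the set $S$ is
unbounded and $\dd\ge\kappa$.

We check the conditions of Lemma~\ref{lem:criterion}. At a step
treating $A\subseteq S$ we have $D=\Fin$, so (I) gives
$Y_\kappa=X\setminus A$. This proves (a).

For (b), let $c$ be a coloring and put $A_i=c^{-1}(i)$. Suppose that
$A_0$ is treated in column $\gamma_0$ and $A_1$ in a later column
$\gamma_1$. Let $Y^0$ and $Y^1$ be the corresponding sets $Y_\kappa$.
If $x_\beta\in S\setminus Y^0$, then $A_1\in V_{\beta,\gamma_0}$ and
$x_\beta$ is not $A_1$-generic over $V_{\beta,\gamma_0}$. It is then
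not $A_1$-generic over $V_{\beta,\gamma_1}$. By (I) it is
$A_0$-generic over that model, and so $x_\beta\in Y^1$. Thus
$S\subseteq Y^0\cup Y^1$. Each $Y^i$ is covered by countably many
closed sets that miss $A_i$, and these sets are $c$-homogeneous. Hence
$X$ is a weak $\lambda$-set that is not a $\lambda$-set.

It remains to compute the characteristics. The Hechler steps give
$\bb\ge\min\{\kappa,\mu\}$ and $\dd\le\max\{\kappa,\mu\}$. The Cohen
reals added at limit columns give $\nonM\le\mu\le\covM$. By
Proposition~\ref{prop:necessary} and standard inequalities,
\[
\bb\le\sss\le\nonM,\qquad \covM\le\rr\le\dd .
\]
If $\kappa\le\mu$, then by (I) the reals $x_\alpha$ with $\alpha$ even
form a nonmeager set. So $\nonM\le\kappa$, and (i) follows. If
$\kappa>\mu$, the $\mu$ Mathias reals form a reaping family. So
$\rr\le\mu$, and (ii) follows.
\end{proof}

\section{Iterations of Mathias and localization forcing}

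We prove Theorem~\ref{thm:negative}(ii). The idea is that the function
$f$ in Lemma~\ref{lem:normal} cannot be obtained from $c$ in a
definable way, whereas the iterations below would provide such a
definition. Countable transitive models are tacitly assumed to satisfy
a sufficiently large finite fragment of ZFC.

We use Mathias's theorem \cite{Mathias} that every infinite subset of
a Mathias real over a model is again a Mathias real over it.

\begin{lemma}[Uniform bounds]\label{lem:uniform}
Let $\Phi(c,f)$ be a $\Pi^1_2$ formula with a real parameter. Assume
that in every generic extension, $\Phi(c,f)$ and $f\le^*g$ imply
$\Phi(c,g)$, and $\Phi(c,f)$ and $\Phi(c',f)$ imply $\Phi(c+c',f)$. If
$\forall c\,\exists f\,\Phi(c,f)$ holds in $V$, then
$\exists g\,\forall c\,\Phi(c,g)$ holds in some generic extension.
\end{lemma}
\begin{proof}
Let $\dot c$ name a Cohen generic coloring, and let $\dot m$ name a
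Mathias real over $V[\dot c]$. We claim that $\Phi(\dot c,e_{\dot m})$
is forced. Otherwise, by elementarity, there is a countable transitive
model $N$ containing the parameter, in which some condition forces the
negation. Choose $c$ generic over $N$ below the first coordinate of
this condition, and choose $f$ with $\Phi(c,f)$. Choose a Mathias real
$m$ over $N[c]$ below the second coordinate. By thinning $m$ above the
stem, we may assume $f\le^*e_m$. The $\Sigma^1_2$ statement
$\neg\Phi(c,e_m)$ holds in $N[c][m]$, and hence in $V$. This
contradicts monotonicity and proves the claim.

Pass to a generic extension in which $(2^{\cc})^V$ is countable. The
colorings that are Cohen over $V$ now form a comeager set. Fix
enumerations of the Cohen names in $V$ for Mathias conditions and for
dense sets of such conditions. For each Cohen coloring $c$, meet the
dense sets of $V[c]$ one at a time, always using the first suitable
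name. This defines a Borel map $c\mapsto m(c)$, where $m(c)$ is a
Mathias real over $V[c]$. By the claim and Shoenfield absoluteness,
$\Phi(c,e_{m(c)})$ holds.

The map $c\mapsto e_{m(c)}$ is continuous on a dense $G_\delta$ set
$G$. By the usual description of comeager sets
\cite[Theorem~2.2.4]{BJ}, there are a partition of $\Fin$ into finite
sets $J_n$ and a coloring $c^*$ such that $G$ contains every coloring
that agrees with $c^*$ on infinitely many $J_n$. For $i<2$, let $C_i$
be the set of colorings that agree with $c^*$ on all $J_{2n+i}$. The
sets $C_0$ and $C_1$ are compact subsets of $G$, so a single $g$
bounds $e_{m(c)}$ for all $c\in C_0\cup C_1$. Every coloring has the
form $c_0+c_1$ with $c_i\in C_i$. Hence $\Phi(c,g)$ holds for all $c$.
\end{proof}

Let $\PP_\beta$ denote the countable support iteration of length
$\beta$ that uses Mathias forcing at even stages. At odd stages it
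uses either always Mathias forcing or always localization forcing.
The latter is the Suslin ccc poset that adds a slalom eventually
capturing all ground model functions \cite{BJ}. Over a model of CH,
the first version of $\PP_{\om_2}$ gives the Mathias model. The second
gives $\hh=\addN=\cc=\aleph_2$. Indeed, the slaloms give
$\addN=\aleph_2$. Any $\aleph_1$ dense open subsets of $[\om]^\om$
reflect at a stage of cofinality $\om_1$, and the Mathias real added
there belongs to all of them.

For both iterands, the generic filter consists of the conditions that
the generic real \emph{obeys}, where obeying is the usual Borel
relation. A generic filter for $\PP_\beta$ consists of the conditions
each of whose coordinates is obeyed by the corresponding term of the
generic sequence $(r_\xi)_{\xi<\beta}$. Both iterands have the
following property.
\begin{enumerate}[label=\textup{(G)},leftmargin=2.4em]
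\item If $N$ is a countable transitive model and $q\in N$ is a
condition, then some extension of $q$ forces that the generic real is
generic over $N$.
\end{enumerate}
For Mathias forcing this follows from Mathias's theorem. For
localization forcing it follows from the absoluteness of maximal
antichains.

The next lemma goes back to Judah and Shelah \cite{JS}. For Mathias
forcing it appears in \cite[Lemma~3.1]{SS}.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $N$ be a countable transitive model, let $\delta\in N$ be an
ordinal, and let $s\in\PP_\delta^N$. Let $\pi:\delta\to\beta$ be
increasing and preserve parity. Then some $q\in\PP_\beta$ forces that
$(r_{\pi(\eta)})_{\eta<\delta}$ is the generic sequence of an
$N$-generic filter on $\PP^N_\delta$ containing $s$.
\end{lemma}
\begin{proof}
For $\gamma\le\delta$ put $\gamma^*=\sup\{\pi(\eta)+1:\eta<\gamma\}$.
Recursively, let $H_\gamma$ be the set of $t\in\PP_\gamma^N$ such
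that, for all $\eta<\gamma$, the real $r_{\pi(\eta)}$ obeys $t(\eta)$
as evaluated by $H_\eta$. We prove the following by induction on
$\gamma$. Suppose that $\gamma_0<\gamma$, that
$q_0\in\PP_{\gamma_0^*}$ forces $H_{\gamma_0}$ to be $N$-generic, and
that $s_0$ is a $\PP_{\gamma_0^*}$-name for a member of $\PP^N_\gamma$
whose restriction lies in $H_{\gamma_0}$. Then $q_0$ has an end
extension in $\PP_{\gamma^*}$ that forces $H_\gamma$ to be $N$-generic
and to contain $s_0$.

If $\gamma=\eta+1$, first reach $\eta$ by the induction hypothesis.
Then apply (G) at coordinate $\pi(\eta)$ to the model $N[H_\eta]$ and
the condition $s_0(\eta)$.

If $\gamma$ is a limit, choose $\gamma_0<\gamma_1<\cdots$ cofinal in
$\gamma$, and list the dense subsets $D_n\in N$ of $\PP_\gamma^N$.
Given $q_n$ and $s_n$, the genericity of $H_{\gamma_n}$ provides a
name $s_{n+1}$ for an extension of $s_n$ in $D_n$ with
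$s_{n+1}\res\gamma_n\in H_{\gamma_n}$. By the induction hypothesis,
end extend $q_n$ to $q_{n+1}$ forcing that $H_{\gamma_{n+1}}$ is
generic and contains $s_{n+1}\res\gamma_{n+1}$. The union of the $q_n$
forces that the $s_n$ generate an $N$-generic filter whose restriction
to each $\gamma_n$ is $H_{\gamma_n}$. This filter is $H_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}(ii)]
Suppose that \W{} holds after forcing with $\PP_{\om_2}$ over a model
of CH. Fix $S$ and a map $c\mapsto f_c$ with $S\subseteq K(c,f_c)$, as
in Lemma~\ref{lem:normal}. By the usual reflection argument, there is
a limit stage $\alpha<\om_2$ such that the restriction of this map to
the colorings of the $\alpha$th model belongs to that model. The rest
of the iteration has the same form, so we may call this model $V$.

Let $U_g$ be the set of $x$ with infinitely many $g$-gaps. The
extension contains a dominating real over $V$, and $S$ is unbounded.
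So there are $p\in\PP_{\om_2}$ and a name $\dot x$ for a member of $S$
such that
\begin{equation}\label{eq:forced}
p\Vdash\dot x\in K(c,f_c)\cap U_g\qquad\text{for all }c,g\in V.
\end{equation}

Take a countable elementary submodel $M$ of a large initial segment of
$V$, containing $p$ and $\dot x$. Let $N$ be its transitive collapse,
and let $\bar p$, $\bar x$, $\delta$ be the images of $p$, $\dot x$,
$\om_2$. For a Borel set $Y\subseteq2^\om$, let $Z_Y$ be the set of
generic sequences of those $N$-generic filters
$H\subseteq\PP_\delta^N$ for which $\bar p\in H$ and
$\bar x[H]\notin Y$. This set is analytic, uniformly in a code for
$Y$. Call $Y$ \emph{large} if $\PP_\delta$ forces that its generic
sequence is not in $Z_Y$.

The definition makes sense in every generic extension of $V$, and the
following two facts hold in each of them. First, the large sets form a
proper filter. Indeed, $Z_{Y\cap Y'}=Z_Y\cup Z_{Y'}$, and
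$\varnothing$ is not large by Lemma~\ref{lem:transfer}. Second,
largeness is a $\Pi^1_2$ property of the code. Indeed, $Y$ fails to be
large if and only if some countable transitive model $N'$, containing
codes for $N$ and $Y$, satisfies that $Y$ is not large. One direction
is reflection. The other follows from Lemma~\ref{lem:transfer} for
$N'$ and the identity map, together with the absoluteness of analytic
statements.

We claim that, in $V$, if $p\Vdash\dot x\in Y$ then $Y$ is large.
Suppose not, and take $N'$ as above. Let $\pi:\delta\to\om_2$
enumerate $M\cap\om_2$. This map preserves parity. By
Lemma~\ref{lem:transfer} for $N'$, there is a generic
$G\subseteq\PP_{\om_2}$ with $(r_{\pi(\eta)})_{\eta<\delta}\in Z_Y$.
Let $H$ witness this, and let $H^*\subseteq M$ be its preimage under
the collapse.

We show by induction on $\xi\in M\cap(\om_2+1)$ that
$H^*\cap\PP_\xi=G\cap M\cap\PP_\xi$. Let $s\in H^*\cap\PP_\xi$. Its
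support is contained in $M$. For $\zeta$ in the support, the induction
hypothesis shows that $H^*$ and $G$ give $s(\zeta)$ the same value, so
$r_\zeta$ obeys it. Thus $s\in G$. The reverse inclusion holds because
$H^*\cap\PP_\xi$ is generic over $M$ and the members of $G$ are
pairwise compatible. It follows that $p\in G$ and
$\dot x[G]=\bar x[H]\notin Y$. This contradiction proves the claim.

Let $\Phi(c,f)$ say that $K(c,f)$ is large. By \eqref{eq:K},
\eqref{eq:forced} and the claim, Lemma~\ref{lem:uniform} applies. So
in some generic extension there is $g$ such that $K(c,g)$ is large for
every $c$. The statement that all the sets $U_h$ are large is
$\Pi^1_2$ and holds in $V$. Hence $U_g$ is large in that extension as
well.

Let $c_g(t)$ be the parity of the number of
$n\in t\setminus\{\max t\}$ with $t\cap(n,g(n)]=\varnothing$. Along
the successive $g$-gaps $n$ of any $x$, the value $c_g(x\cap[0,n])$
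alternates. So the large sets $K(c_g,g)$ and $U_g$ are disjoint, a
contradiction.
\end{proof}

\section{The Miller model}

We regard Miller conditions as trees of finite subsets of $\om$,
ordered by end extension, in which every splitting node has infinitely
many immediate successors. The generic real is a set $m\in[\om]^\om$.
Define a coloring by
\[
c_m(t)=\bigl|\{\,|m\cap[0,k]|:k\in t\}\bigr|\bmod2 .
\]
Throughout this section, $M$ is a countable elementary submodel of a
large $H(\chi)$. A function is \emph{unbounded over $M$} if it exceeds
each member of $M\cap\om^\om$ infinitely often.

\begin{lemma}\label{lem:miller}
Let $T\in M$ be a Miller condition.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item If $h_0,h_1$ are unbounded over $M$, then some $M$-generic
$T'\le T$ forces that both are unbounded over $M[m]$.
\item Suppose that $x$ has infinitely many $g$-gaps for every
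$g\in M$. Then some $M$-generic $T'\le T$ forces that, for all
$f\in M[m]$ and $i<2$, there are infinitely many $f$-gaps $n$ of $x$
with $c_m(x\cap[0,n])=i$.
\end{enumerate}
\end{lemma}
\begin{proof}
List the dense open sets $D_j\in M$. List the pairs $(\dot f_j,i_j)$,
where $\dot f_j\in M$ names a member of $\om^\om$ and $i_j<2$, so that
each pair occurs infinitely often at two consecutive indices.

We start with $T$ and refine it in rounds. Let $R\in M$ be one of the
trees present at round $j$, with stem $t$. In $M$, choose conditions
$R^n\le R$ in $D_j$, for $n<\om$, such that $R^n$ decides
$\dot f_j(n)=v(n)$ and has a stem $t^n$ properly extending $t$.
Arrange that $\min(t^n\setminus t)$ exceeds $n$ and strictly increases
with $n$. Choose an infinite set $I\subseteq\om\setminus j$, not
necessarily in $M$, and replace $R$ by the trees $R^n$ with $n\in I$.
The initial segments of all the stems used form a Miller condition
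$T'$. The trees of each round are predense below $T'$, so $T'$ is
$M$-generic.

For (i), take $I=\{n\ge j:h_{i_j}(n)>v(n)\}$.

For (ii), put $g(n)=\max\{v(n),\max t^n\}$, so that $g\in M$. Let $I$
consist of the $g$-gaps $n\ge j$ of $x$ with $t\subseteq[0,n]$. For a
finite set $u$, let $\nu(u)$ be the number of values taken by
$|u\cap[0,k]|$ for $k\in x$. If $n\in I$, then $R^n$ forces that $n$
is an $\dot f_j$-gap of $x$ and that $m\cap[0,n]=t$. Hence it forces
$c_m(x\cap[0,n])\equiv\nu(t)\pmod2$. The set $t^n\setminus t$ lies
strictly between $n$ and the next point of $x$, so
$\nu(t^n)=\nu(t)+1$. The colors obtained in consecutive rounds
therefore alternate, which proves (ii).
\end{proof}

Now let $\PP_\delta$ be the countable support iteration of Miller
forcing. The next lemma is an instance of the standard preservation
argument for unbounded reals; compare \cite[Chapter~6]{BJ} and
\cite[Section~2]{HSZ}.

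\begin{lemma}\label{lem:milleriter}
Let $\delta\in M$ and $p\in\PP_\delta\cap M$, and let $h_0,h_1$ be
unbounded over $M$. Then some $M$-generic $q\le p$ forces that both
are unbounded over $M[G_\delta]$.
\end{lemma}
\begin{proof}
Follow the usual inductive proof of properness, in which an
$M$-generic condition is end extended so as to force a named condition
of $M$ into the generic filter. Add to the induction hypothesis that
$h_0$ and $h_1$ remain unbounded. Lemma~\ref{lem:miller}(i) handles
successor stages.

At a limit $\delta$, take $\gamma_j$ increasing and cofinal in
$M\cap\delta$. List the dense open sets $D_j\in M$, and list the pairs
$(\dot f_j,i_j)$ with infinite repetition. At step $j$ we have an
$M$-generic $q_j\in\PP_{\gamma_j}$ and a name for a condition
$p_j\in\PP_\delta\cap M$ with $p_j\res\gamma_j\in G_{\gamma_j}$. In
$M[G_{\gamma_j}]$, choose for each $n$ a condition $p^n\le p_j$ in
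$D_j$ that decides $\dot f_j(n)=v(n)$ and satisfies
$p^n\res\gamma_j\in G_{\gamma_j}$. Since $h_{i_j}$ is unbounded over
$M[G_{\gamma_j}]$, there is $n\ge j$ with $h_{i_j}(n)>v(n)$. Put
$p_{j+1}=p^n$, and obtain $q_{j+1}$ from the induction hypothesis. The
union of the $q_j$ forces every $p_j$ into the generic filter, so it
is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}(iii)]
Suppose that \W{} holds in the Miller model, and take $S$ from
Lemma~\ref{lem:normal}. By reflection there is an intermediate model,
which we call $V$, such that $S_0=S\cap V$ belongs to $V$ and is
unbounded there. Let $m$ be the next Miller real. Some condition $p$
forces $S_0\subseteq K(c_m,\dot f)$ for some name $\dot f$. Take $M$
containing $p$ and $\dot f$, and take $x\in S_0$ with infinitely many
$g$-gaps for every $g\in M$. Extend $p(0)$ as in
Lemma~\ref{lem:miller}(ii), and work in the resulting model $V[m]$.

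For $i<2$, put $h_i(n)=\min(x\setminus[0,n])$ if $n\in x$ and
$c_m(x\cap[0,n])=i$, and put $h_i(n)=0$ otherwise. Then $h_i(n)>f(n)$
holds exactly when $n$ is an $f$-gap of $x$ of color $i$. So $h_0$ and
$h_1$ are unbounded over $M[m]$. Apply Lemma~\ref{lem:milleriter} to
$M[m]$ and the rest of $p$. The resulting condition forces that both
functions exceed $\dot f$ infinitely often. It therefore forces
$x\notin K(c_m,\dot f)$, a contradiction.
\end{proof}

\section{The role of the cardinal characteristics}\label{sec:role}

If $\cc=\aleph_1$, then \W{} holds by \cite{OL}. For the next value of
the continuum we obtain the following classification.

\begin{corollary}\label{cor:class}
Assume that ZFC is consistent. Consider a consistent assignment of
values to $\bb,\sss,\rr,\dd$ together with $\cc=\aleph_2$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item The assignment is consistent with \W{} if and only if
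      $\bb\le\sss$ and $\rr\le\dd$.
\item Suppose that the four values are not all $\aleph_1$. Then the
      assignment implies \W{} if and only if $\bb<\sss$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $\sss<\bb$ or $\dd<\rr$, then \W{} fails by
Proposition~\ref{prop:necessary}. If $\bb<\sss$, then \W{} holds by
\cite{CRR}. Since $\bb\le\rr$, only four assignments remain. In the
middle column below we apply Theorem~\ref{thm:matrix} with
$\theta=\aleph_2$ over a model of GCH.
\[
\begin{array}{c|c|c}
(\bb,\sss,\rr,\dd)&\text{\W{} holds for }(\kappa,\mu)=&
\text{\W{} fails in}\\ \hline
(\aleph_2,\aleph_2,\aleph_2,\aleph_2)&(\aleph_2,\aleph_2)&
\text{the Mathias model}\\
(\aleph_1,\aleph_1,\aleph_2,\aleph_2)&(\aleph_1,\aleph_2)&
\text{the Cohen model \cite{CRR}}\\
(\aleph_1,\aleph_1,\aleph_1,\aleph_2)&(\aleph_2,\aleph_1)&
\text{the Miller model}\\
(\aleph_1,\aleph_1,\aleph_1,\aleph_1)&(\aleph_1,\aleph_1)&
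\text{no known model}
\end{array}
\]
Both assertions follow from the table.
\end{proof}

We have not been able to fill the last entry. A natural test case is
the model of Raghavan and Stepr\=ans \cite{RS}. It has selective
ultrafilters but no stable ordered-union ultrafilter, so
Theorem~\ref{thm:ultra} does not apply there.

\begin{problem}
Does $\rr=\dd=\aleph_1$ imply that some weak $\lambda$-set is not a
$\lambda$-set?
\end{problem}

\section*{Use of generative AI}
The arguments and the text of this paper were produced by Claude
(Anthropic).

\begin{thebibliography}{99}
\bibitem{BJ} T. Bartoszy\'nski and H. Judah,
\emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{Blass87} A. Blass,
\emph{Ultrafilters related to Hindman's finite-unions theorem and its
extensions}, Contemp. Math. \textbf{65} (1987), 89--124.

\bibitem{Blass} A. Blass,
\emph{Combinatorial cardinal characteristics of the continuum},
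Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{BS} A. Blass and S. Shelah,
\emph{Ultrafilters with small generating sets},
Israel J. Math. \textbf{65} (1989), 259--271.

\bibitem{BF} J. Brendle and V. Fischer,
\emph{Mad families, splitting families and large continuum},
J. Symbolic Logic \textbf{76} (2011), 198--208.

\bibitem{CRR} C. I. Corral Rojas, V. de Oliveira Rodrigues, and
V. dos Santos Ronchim,
\emph{Weak $\lambda$-sets and almost-normal Isbell--Mr\'owka spaces},
arXiv:2611.11025.

\bibitem{FM} W. G. Fleissner and A. W. Miller,
\emph{On $Q$ sets}, Proc. Amer. Math. Soc. \textbf{78} (1980), 280--284.

\bibitem{HSZ} V. Haberl, P. Szewczak, and L. Zdomskyy,
\emph{Concentrated sets and $\gamma$-sets in the Miller model},
arXiv:2310.03864.

\bibitem{JS} H. Judah (J. Ihoda) and S. Shelah,
\emph{Souslin forcing}, J. Symbolic Logic \textbf{53} (1988),
1188--1207.

\bibitem{Mathias} A. R. D. Mathias,
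\emph{Happy families}, Ann. Math. Logic \textbf{12} (1977), 59--111.

\bibitem{Mejia} D. A. Mej\'ia,
\emph{Models of some cardinal invariants with large continuum},
arXiv:1305.4739.

\bibitem{RRS} V. de Oliveira Rodrigues, V. dos Santos Ronchim, and
P. J. Szeptycki,
\emph{Special sets of reals and weak forms of normality on
Isbell--Mr\'owka spaces},
Comment. Math. Univ. Carolin. \textbf{64} (2023), 109--126.

\bibitem{OL} A. V. Osipov and A. E. Lipin,
\emph{A weak $\lambda$-set that is not a $\lambda$-set under
$\mathfrak p=\mathfrak c$}, arXiv:2611.06312.

\bibitem{RS} D. Raghavan and J. Stepr\=ans,
\emph{Stable ordered-union versus selective ultrafilters},
arXiv:2302.05539.

\bibitem{SS} S. Shelah and O. Spinas,
\emph{The distributivity numbers of $\mathcal P(\omega)/\mathrm{fin}$
and its square}, Trans. Amer. Math. Soc. \textbf{352} (2000),
2023--2047.

\bibitem{Zheng} Y. Y. Zheng,
\emph{Selective ultrafilters on FIN},
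Proc. Amer. Math. Soc. \textbf{145} (2017), 5071--5086.
\end{thebibliography}

\end{document}
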